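# Exact diffusion exponents of a deterministic gas of penetrable particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of particles on a line with a bounded repulsive potential have suggested frozen, subdiffusive, normal, superdiffusive and ballistic regimes, selected by the mean energy. We determine the exponents rigorously for the infinite equilibrium gas in the zero-range limit, where a pair reflects or passes according to its relative speed. At every energy the $q$-th absolute moment of the displacement grows as $t^{\max(q/2,\,q-1)+o(1)}$. The mean squared displacement thus always has exponent one, while all higher moments are anomalous. For a potential of any nonzero range we exclude localization and subdiffusion.

---

Diffusion has been derived from Newton's equations for very few many-particle systems. In one dimension the classical results use the fact that particles keep their order [1,2]. The results for particles that can overtake let a coin decide whether a pair passes or reflects [3,4]. Recent work on recollisions for penetrable particles concerns scaling limits in higher dimension [5].

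Denisov, Filippov, Klafter and Urbakh [6] simulated a system in which overtaking is deterministic,

$$H=\sum_i \frac{p_i^2}{2}+A\sum_{i<j}e^{-(x_i-x_j)^2/\sigma^2}.\tag{1}$$

They reported that the exponent in $\langle x^2(t)\rangle\sim t^\alpha$ rises from $0$ to $2$ with the energy per particle $\epsilon$. They saw a late crossover to $\alpha=1$, but argued that it recedes to infinity with the number of particles.

In this Letter we prove that $\alpha=1$ at all energies for the infinite equilibrium gas in the limit $\sigma\to0$, and we find the exponents of all other moments. All recollisions are retained, and the only randomness is in the initial state. To our knowledge, this is the first proof of the diffusion exponent for a one-dimensional gas with deterministic passage over a barrier.

An isolated pair governed by Eq. (1) reflects if its relative speed is below $2\sqrt A$, and passes if it is above. The positions shift by $O(\sigma)$. For finitely many particles with generic data, the limit $\sigma\to0$ is therefore the following dynamics.

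Set the mass, density and temperature to one. The only parameter is $\Delta=2\sqrt A=\sqrt{2A/\epsilon}$. The free trajectories $\ell(s)=x+vs$ form a Poisson process $\omega$ of lines with intensity $\mu=dx\,f(v)dv$, where $f$ is the standard Gaussian density. Each line carries one particle. When two lines with $|v-v'|<\Delta$ cross, their particles exchange lines (a *collision*). Any other crossing is a *pass*. A *flight* is the motion between successive collisions. Paths exist for all times, since the lines meeting $[-r,r]\times[-t,t]$ have speeds $O(\sqrt{\log r})$ as $r\to\infty$.

We write $E$ for the average over $\omega$. Brackets $\langle\cdot\rangle$ refer to a tagged particle, with position $X$ and velocity $V$, started on an extra line through the origin with Maxwellian velocity. Constants $c,C$ depend only on the parameters of the model.

**Theorem 1.** *For every $0<\Delta<\infty$ and $t\ge3$,*

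$$ct\le\langle X(t)^2\rangle\le t\exp\big[C(\log t)^{9/10}\big].\tag{2}$$

*For every $q>0$, as $t\to\infty$,*

$$\langle|X(t)|^q\rangle=t^{\max(q/2,\;q-1)+o(1)}.\tag{3}$$

**Theorem 2.** *Consider Eq. (1) with any $A,\sigma>0$, periodized on a ring of length $L$, in grand canonical equilibrium at any activity and temperature. The mean absolute displacement per particle is at least $c\sqrt t$ for $1\le t\le cL$, with $c>0$ independent of $L$.*

The main task is the upper bound in Eq. (2). We freeze all lines below a large velocity and treat the faster ones as noise. The expected final position is then a martingale with a simple form at regeneration times. Inserting fast lines splices two trajectories together, and this compares their martingales. Regeneration times are borrowed from random walks in random media [7]. The closing inequality is modeled on the $H_{-1}$ method [8].

We use two standard tools [9,10]. Mass transport gives

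$$E\sum_{i:\,X_i(s)\in[x,x+l]}F_i=l\,\langle F\rangle\tag{4}$$

for any translation-invariant path functional $F$ and any time $s$. In particular, $V$ is stationary. The Mecke formula gives

$$E\int F(\omega\cup\{\ell_1,\dots,\ell_m\})\,d\mu^m=E\big[N(N-1)\cdots(N-m+1)F(\omega)\big],\tag{5}$$

where the $\ell_j$ range over a set of finite measure that contains $N$ lines of $\omega$.

***Flying particles.*** We first prove the lower bounds and deduce Eq. (3) from Eq. (2).

The mean number of particles that are on opposite sides of the origin at times $0$ and $t$ is $\langle|X(t)|\rangle$. That number is at least the modulus of the net number of lines crossing the origin, which is a difference of independent Poisson variables of mean $t/\sqrt{2\pi}$. Hence $\langle|X(t)|\rangle\ge c\sqrt t$. With Eq. (2), Hölder's inequality gives Eq. (3) for $q\le2$.

A particle of velocity $v$ has no collision up to time $t$ with probability $e^{-\nu(v)t}$, where

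$$\nu(v)=\int_{|w-v|<\Delta}|w-v|f(w)\,dw.$$

For $v\ge\Delta$ we have $\nu(v)\le\Delta^2f(v-\Delta)$. Velocities with $0\le v-\Delta-\sqrt{2\log t}\le1$ thus have $\nu t\le C$, and their weight is $t^{-1+o(1)}$. This gives $\langle|X(t)|^q\rangle\ge t^{q-1-o(1)}$.

Conversely, Jensen's inequality and stationarity give $\langle\exp(X(t)^2/4t^2)\rangle\le\sqrt2$. Splitting at $|X(t)|=t\log t$ and using Eq. (2) gives the matching upper bound for $q>2$.

Since $\log\nu(v)=-v^2/2+O(1+|v|)$, the density of flight times is

$$\Psi(t)\propto\int f\nu^2e^{-\nu t}dv=t^{-3+o(1)}.$$

Reference [6] measured exponents between $2.5$ and $3$ for flights defined by the sign of the velocity. The persistence of fast particles in one dimension is also known from kinetic theory [11]. A piecewise linear spectrum such as Eq. (3) is called strong anomalous diffusion [12].

***Typical configurations.*** We turn to the upper bound. By stationarity and the triangle inequality, it suffices to take $t$ a large power of two. Put $S=\langle X(t)^2\rangle$ and $\Lambda=\log t$.

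We condition all velocities on $|v|\le10\sqrt\Lambda$, so that every speed is below $\Lambda$. This alters the lines meeting $[-t^2,t^2]\times[0,t]$ with probability $O(t^{-40})$. Since $\langle X(t)^4\rangle\le Ct^4$, it changes $S$ by $o(1)$.

Let $\delta=\Delta/10$ and $v_k=k\delta$. Call $[v_k,v_{k+1})$ *level* $k$. For $k\ge0$ set

$$L_k=\frac1{f(v_k)},\qquad \tau_k=\frac{\Lambda^2}{f(v_{k-2})},$$

so that $\tau_k/L_k\le\Lambda^2e^{-\delta v_k}$ for $k\ge2$. The remaining parameters are as follows.

- $u$ and $U=v_{k_*}$ are the multiples of $\delta$ nearest to $\Lambda^{1/10}$ and $\Lambda^{3/10}$.
- $R$ is the least power of two above $\Lambda^{20}\tau_{k_*}$. Thus $\log R\sim U^2/2$.
- $T=\Lambda^2R$ and $\eta=\exp(-\Lambda^{7/20})$.
- $K$ denotes any factor bounded by $\exp(C\Lambda^{9/10})$, and $K_0$ any factor bounded by $\exp(C\sqrt\Lambda)$. Note that $K_0\ll R\le K$.

With probability at least $1-e^{-c\Lambda^2}$, the following hold within distance $t^{60}$ of the space-time origin.

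(G1) If $v_k\ge u/2-\delta$, no flight with speed in level $k$ lasts longer than $\tau_k$.

(G2) A rectangle of duration $d\ge1$ and width $10\Lambda d$ meets at most $\Lambda^2(1+d/L_k)$ lines of speed at least $v_k$. At integer times, each interval of length $R$ contains at least $R/2$ particles.

(G3) At integer times and for $\lambda=1,2,4,\dots,t$, each interval of length $10\Lambda\lambda$ contains at most $\Lambda^7$ pairs at distance at most $2$ with relative speed at most $1/\lambda$.

For (G1), lines of the same direction with speed in level $k-3$ hit a given line of level $k$ at rate at least $2\delta^2f(v_{k-2})$. They miss a given time slot of length $\tau_k/2$ with probability at most $e^{-\delta^2\Lambda^2}$.

In (G2) the first count is Poisson with mean at most $C\Lambda d/L_k$, and the second is Poisson with mean $R$.

For (G3), cover the $(x,v)$ plane by four shifted grids of cells of size $4\times(2/\lambda)$, so that each such pair shares a cell. Cells of one grid are independent, and the mean number with two or more points is $O(\Lambda)$. Up to probability $e^{-c\Lambda^2}$, each grid has at most $\Lambda^2$ such cells, each with at most $\Lambda^2$ points.

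In each case a union bound over polynomially many choices completes the proof.

***A speed limit.*** The collision rule prevents a particle from reusing a fast line often.

**Lemma 1.** *Under (G2), a particle has at most $\Lambda^5(1+|I|/L_k)$ flights with speed in level $k$ during a time interval $I$.*

*Proof.* In an interval of length $L_k$ the particle can reach at most $n=2\Lambda^2$ lines of speed at least $v_k$. Let $\ell$ be one of them, say moving right. If the particle leaves $\ell$ for a slower line, it falls behind, and it can return only on a line faster than $\ell$. So between two flights on $\ell$ it always visits a crossing of $\ell$ with a faster line. There are at most $n$ such crossings. The total number of flights is at most $n(n+1)\le\Lambda^5$. ∎

A time is *hot* for a particle if its speed exceeds $u/2$ at some moment at most two time units away. A time $s$ is *calm* if:

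(C1) the speed stays below $U$ within time $\Lambda^{10}R$ of $s$;

(C2) hot times fill at most a fraction $\Lambda^{-10}$ of every interval $I\ni s$ with $R\le|I|\le10t$.

At a calm time,

$$|X(r)-X(s)|\le(u/2+1)|r-s|\qquad(R\le|r-s|\le10t).\tag{6}$$

Put $\xi(s)=X(s)-us$. An integer $n\in[-t,t]$ is a *cut time* if $\xi>\xi(n)$ on $[-t,n)$ and $\xi<\xi(n)$ on $(n,t]$. By convention $t$ is a cut time.

**Lemma 2.** *If $s$ is calm, every interval $I\subset[-t,t]$ with $R/4\le|I|\le t/2$ and $\mathrm{dist}(s,I)\le2|I|$ contains a cut time.*

*Proof.* Suppose not. Each integer $n\in I$ is then an endpoint of an interval with mean velocity at least $u$, and hence with hot fraction at least $1/\Lambda$. The union $I_n$ of this interval with $[n-1,n+1]$ has hot fraction at least $1/(3\Lambda)$.

If $|I_n|\ge4|I|$, the convex hull of $I_n$ and $s$ violates (C2). So all $I_n$ lie within $7|I|$ of $s$. They cover $I$, and some subcover has overlap at most two. Then (C2) gives $|I|\le6\Lambda\cdot14\Lambda^{-10}|I|$, a contradiction. ∎

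***Climbing in velocity.*** Let a particle ride a line $\ell_0$ of velocity $w_0$ at time $s$. Choose $w_1<\dots<w_m$ with steps $w_j-w_{j-1}\in[4\delta,8\delta]$. Any target $w_m\ge w_0+4\delta$ can be reached in this way.

A *staircase* is a sequence of lines $\ell_1,\dots,\ell_m$ in which $\ell_j$ has velocity within $\delta/2$ of $w_j$ and crosses $\ell_{j-1}$ during $[s+(j-\frac12)\eta^3,\,s+j\eta^3]$. Both slopes and crossing times increase. If no other line interferes, the particle therefore follows the convex envelope $\max_j\ell_j$ and ends on $\ell_m$. Choosing the lines one at a time shows that

$$\mu^m(\text{staircases})\ge\big(c\,\eta^3\min f\big)^m,\tag{7}$$

with the minimum taken over the velocities used.

An *exit* of a particle is a calm time $s\in[-t,t]$ at which it rides a line $\ell_0$ of velocity $V\ge u$ and:

(E1) $X(s)-X(r)\le(V+2\delta)(s-r)$ for all $r\in[-t,s]$;

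(E2) no other line meets $\{(y,r):s\le r\le s+\eta^2,\ 0\le y-\ell_0(r)\le\Lambda\eta^2\}$.

An *entry* is the mirror image of an exit under $(x,s)\mapsto(-x,-s)$. This reflection preserves velocities and the law of $\omega$.

To produce exits, fix a particle, an integer $s_0$ and a level with $-u\le v_k<u$. A line is *unseen* at time $s$ if its velocity exceeds $v_{k+2}$ and it has stayed strictly left of the particle during $[s_0,s]$. The seen lines determine the path and the set of possible unseen lines. By the stopping-set property of Poisson processes [13], the unseen lines are conditionally Poisson on that set.

A time $s\in[s_0,s_0+R/2]$ is a *trial* if three conditions hold: $V(s)$ is in level $k$; the function $X(r)-v_{k+2}r$ attains its minimum over $[s_0,s]$ at $s$; and no other seen line is within distance $\eta$. We claim that, with probability at least $1-e^{-c\Lambda^2}$, the following holds for all particles, $s_0$ and $k$ in our region.

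(G4) If the trials have total measure at least $\sqrt R$, then at some time in $[s_0,s_0+R/2+1]$ we have $V\ge u$, (E2), and (E1) with $s_0$ in place of $-t$.

At a trial, every line to the left with velocity above $v_{k+2}$ is unseen. By Eq. (7), the unseen lines within distance $\eta$ form exactly a staircase to velocity $u+5\delta$ with conditional probability at least $p=\exp(-C\Lambda^{9/20})$. In that case the conclusion of (G4) holds at time $s+(m+1)\eta^3$. Whether the conclusion holds somewhere in $[s,s+\frac12]$ is decided by the lines seen at time $s+1$.

For a fixed offset $a\in[0,1)$, the chance of $\sqrt R/2$ trials in $a+\mathbb Z$ without a success is therefore at most $e^{-p\sqrt R/2}$. If the trials have measure at least $\sqrt R$, the offsets with that many trials have measure at least $1/R$. By Fubini's theorem, the failure probability is at most $Re^{-p\sqrt R/2}$. Since $p\sqrt R\gg\Lambda^2$, Eq. (4) and a union bound prove the claim.

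Let $G$ be the event that (G1)–(G4) and their mirror images hold. A *$d$-box* is a space-time square of side $d$ with integer corners.

**Lemma 3.** *Let $d\in[R,t]$ be a power of two, and let $Q\subset[-t^2,t^2]\times[-t,t]$ be a $d$-box. On $G$, all but $K_0$ of the particles visiting $Q$ have an exit during the time span of $Q$. The same holds for entries.*

*Proof.* Divide the time span into windows of length $R$.

*Step 1: calm windows.* A window is *spoiled* for a particle if, for some $k\ge k_*$, it has a flight with speed in level $k$ within time $\Lambda^{40}\tau_k$ of the window.

Every time in an unspoiled window is calm. Condition (C1) is immediate. For (C2), Lemma 1 and (G1) bound the hot time in $I$ due to level $k$ by

$$C\Lambda^5\tau_k+C\Lambda^7e^{-\delta v_k}|I|.$$

Every level that contributes has $\tau_k\le\Lambda^{-20}|I|$ and $v_k\ge u/2-\delta$, and there are $O(\sqrt\Lambda)$ levels. Summing gives (C2).

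By Lemma 1, the levels with $L_k\le d$ spoil a fraction of the windows at most $\sum_{k\ge k_*}C\Lambda^{45}\tau_k/L_k<1/4$.

If $L_k>d$, the relevant flights of all particles meet one rectangle of duration $3L_k$. By (G2), it meets at most $4\Lambda^2$ lines with speed in level $k$, and at most $4\Lambda^2e^{\Delta v_k}$ lines that can collide with them. These levels thus account for at most $K_0$ flights in all. We discard the particles that make them.

*Step 2: crowded times.* A time is *crowded* for a particle if another line is within distance $\eta$. Two lines with relative speed $g$ stay that close for a time $2\eta/g$.

By (G2), pairs with $g>1$ crowd a particle for at most $C\Lambda^4\eta$ per unit time. For $\lambda=1,2,4,\dots,d$, pairs with $1/(2\lambda)<g\le1/\lambda$ crowd it for at most $4\Lambda^7\eta\lambda$ per interval of length $\lambda$, by (G3). The total is at most $\Lambda^9\eta d$.

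By (G3) with $\lambda=d$, the remaining pairs involve at most $2\Lambda^7$ lines for the whole box. At most $4\Lambda^7/\sqrt\eta\le K_0$ particles spend more than $\sqrt\eta\,d/2$ on these lines, and we discard them too.

Every remaining particle has an unspoiled window with crowded time at most $4\sqrt\eta R$.

*Step 3: choice of level.* By Lemma 2, the first quarter of this window contains a cut time $s_0$. Let $o_k$ be the time in $[s_0,s_0+R/2]$ with $V$ in level $k$. Choose $k$ to maximize $3^ko_k$ subject to $-u\le v_k<U$. Most times are not hot, so $o_k\ge e^{-CU}R$.

On this interval the total increase of $y(s)=X(s)-v_{k+2}s$ is at most

$$\sum_{j\ge2}(j-1)\,\delta\,o_{k+j}\le\delta o_k/4.$$

In level $k$, $y$ decreases at a rate above $\delta$. Hence the time spent in level $k$ with $y$ above its running minimum is at most $o_k/4$. After also removing the crowded times, a set of measure at least $o_k/2\ge\sqrt R$ remains.

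If $v_k\ge u$, these times satisfy (E2), and (E1) back to $s_0$. If $v_k<u$, they are trials, and (G4) supplies a time in the window with these properties and $V\ge u$. In both cases (E1) extends back to $-t$, because $s_0$ is a cut time. The statement for entries follows by reflection. ∎

***The martingale.*** Let $\omega_0$ consist of the lines with $v\le u$, and call the others *fast*. At a cut time $n<t$ the particle rides a line $\ell\in\omega_0$.

Fix $n$ and $\ell$, and follow the particle that is on $\ell$ at time $n$. Let $\mathcal C^-$ and $\mathcal C^+$ be the past and future halves of the cut condition. A fast line that is left of $\ell(n)$ at time $n$ cannot meet the past path while the past condition holds. A fast line to the right cannot meet the future path while the future condition holds.

Given $\omega_0$, the event $\mathcal C^-$, the past path on it and the lines meeting that path thus depend only on the fast lines to the right. The event $\mathcal C^+$ and the future path on it depend only on those to the left. These two families are independent. Define

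$$\Phi(n,\ell)=E\big[X(t)\mid\omega_0,\mathcal C^+\big],$$

with the value $\ell(n)$ if $\mathcal C^+$ has conditional probability zero. This function does not depend on the fast lines.

For any particle, let $n^+$ be its first cut time at or after $n$. Put $M_n=\Phi(n^+,\ell)$, where $\ell$ is the line it rides at time $n^+$, and put $M_n=X(t)$ if $n^+=t$.

Tag the particle at time $-t$. Let $\mathcal G_n$ be generated by $\omega_0$, $n^+$, the path up to $n^+$, and the lines meeting that path. Given that $m$ is a cut time, the earlier cut times are determined by the path up to $m$. So the $\mathcal G_n$ increase, and $\{n^+=m\}$ is the intersection of $\mathcal C^+$ at $m$ with an event of the past. The independence above then shows that $M_n$ is the conditional expectation of $X(t)$ given $\mathcal G_n$.

Write $e_n=\langle(M_{n+1}-M_n)^2\rangle$ and $W(I)=\max_{m,n\in I}|M_n-M_m|^2$. Orthogonality of increments and Doob's inequality give

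$$\sum_{n=-t}^{t-1}e_n\le\langle(X(t)-X(-t))^2\rangle\le4S,\qquad \langle W(I)\rangle\le16\sum_{n\in I}e_n.\tag{8}$$

Here $e_n=0$ outside $[-t,t)$. Also $|M_n-X(s)|\le\Lambda(t-s)$ for $s\le n$.

***Splicing trajectories.*** By Lemma 2, we can attach to an exit at time $s$ a cut time $a\in[s-2\Lambda T,s-\Lambda T]$. We attach to an entry at time $s'$ a cut time $b\in[s'+\Lambda T,s'+2\Lambda T]$. The exits and entries used below leave room for these intervals.

Tile $[-t^{3/2},t^{3/2}]\times[0,t]$ by a grid of $R$-boxes. For a box $Q$ with corner $(x_Q,s_Q)$, let

$$\hat Q=\{|x-x_Q|\le4\Lambda R,\ |s-s_Q|\le4R\}.$$

On $G$ we define a reference value $h(Q)$. If $s_Q>t-3\Lambda T$, put $h(Q)=x_Q$. Otherwise choose a particle $j$ with an entry in $\hat Q+(2UT,T)$ and put $h(Q)=M^j_b$. Such a particle exists by Lemma 3 and (G2), because $R/2>K_0$.

Let $\Gamma(Q)$ be the maximum of $|M^i_a-h(Q)|^2$ over all particles $i$ and their exits in $\hat Q$. Off $G$, set $\Gamma=0$. For adjacent boxes, Lemma 3 gives an exit in $\hat Q\cap\hat Q'$. Therefore

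$$|h(Q)-h(Q')|\le\sqrt{\Gamma(Q)}+\sqrt{\Gamma(Q')}.\tag{9}$$

**Lemma 4.** *With $I_Q=[s_Q-3\Lambda T,s_Q+3\Lambda T]$, we have $E\,\Gamma(Q)\le K\big(1+\sum_{n\in I_Q}e_n\big)$.*

*Proof.* If $s_Q>t-3\Lambda T$, the bound on speeds gives $\Gamma\le K$. Otherwise fix $\omega\in G$. Take the maximizing exit, of particle $i$ at time $s$, and the chosen entry, of particle $j$ at time $s'$. We change only fast lines, so that one particle follows $i$ until time $s$ and $j$ from time $s'$ on.

*Deletion.* Let $Q^*=\{|x-x_Q|\le\Lambda T,\ |r-s_Q|\le2T\}$. Let $\mathcal D$ be the set of all lines with $v>3U/2$ that meet $Q^*$. Then $\mu(\mathcal D)\le C\Lambda Tf(3U/2)\le1$.

Neither particle collides with a line of $\mathcal D$ during $[-t,t]$. Near its calm time its speed is too low, by (C1). At other times these lines are out of reach, by Eq. (6). We delete them.

*Insertion.* Add a staircase from the exit to velocity $2U-6\delta$, and the mirror image of such a staircase at the entry. Join them by one more line, which crosses the last line of each staircase in the next staircase time slot. This link has velocity $2U+O(1/\Lambda)$. In terms of its two crossing times, its measure has density at least $cf(2U+1)/T$.

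By (E2), no old line disturbs the ascent or the descent. No old line collides with the link, since $\mathcal D$ has been emptied. By (E1), the ascending lines and the link miss the past of $i$. By symmetry, the descending lines and the link miss the future of $j$. Each staircase stays a distance of order $T$ from the other end of the link.

It remains to stop ascending lines from colliding with the future of $j$, and descending lines from colliding with the past of $i$. Fix the point $(x_*,s_*)$ where an ascending line crosses its predecessor. A collision with $j$ at time $r\ge s'$ requires that $r$ be hot for $j$, and that the velocity of the line equal

$$g(r)=\frac{X_j(r)-x_*}{r-s_*}\ge u.$$

By Eq. (6) this forces $r\le s'+\Lambda T$. On that range $|g'|\le4\Lambda/T$, and the hot times have measure at most $\Lambda^{-9}T$. So only velocities of total measure $4\Lambda^{-8}<\delta/2$ must be avoided. The descending lines are treated in the same way.

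By Eq. (7), the admissible insertions, each of $m\le CU$ lines, have measure at least $\exp(-CU^3)\ge1/K$.

*Comparison.* By Eq. (6), $\xi(a)-\xi(s)\ge\Lambda T$ on the path of $i$. After time $s$, the spliced path raises $\xi$ above $\xi(s)$ by at most $3UT+\Lambda R<\Lambda T$. So $a$ is a cut time of the spliced path, and by symmetry so is $b$. Since $\omega_0$ is unchanged, the martingale of the spliced particle takes the old values $M^i_a$ and $M^j_b$ at these times.

Let $N$ be the number of lines meeting $Q^*$, and define

$$F=\mathbf 1_{\{N\le R^2\}}\sum_{i':\,|X_{i'}(s_Q)-x_Q|\le\Lambda T}W^{i'}(I_Q).$$

By (G2), every spliced configuration has $N\le R^2$. Its value of $F$ is therefore at least $\Gamma(Q)$. Integrating over insertions gives

$$\Gamma(Q)\le K\sum_{m\le CU}\int F\big((\omega\setminus\mathcal D)\cup\{\ell_1,\dots,\ell_m\}\big)\,d\mu^m,$$

where the $\ell_j$ range over all lines meeting $Q^*$.

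The law of $\omega\setminus\mathcal D$ has density at most $e$ with respect to that of $\omega$. Equation (5) and $R^{2m}\le K$ then give $E\,\Gamma(Q)\le K\,EF$. Equations (4) and (8) finish the proof. ∎

***Summing over passes.*** Let $Y=X(t)-X(0)$. For a pass $p$ of the tagged particle at time $s_p\in[0,t]$, let $\chi_p=1$ if it overtakes and $\chi_p=-1$ if it is overtaken. Put $J=\sum_p\chi_p$.

Collisions preserve the order of particles. So $J$ equals, up to one, the net number of lines crossing the chord of the path. For a fixed displacement $y$, this number is a difference of independent Poisson variables, with mean $y$ and variance $O(\Lambda t)$. It is monotone in $y$. A union bound over integer $y$ gives

$$\langle(J-Y)^2\rangle\le\Lambda^4t.\tag{10}$$

The reflection $(x,s)\mapsto(-x,t-s)$ preserves $\chi_p$ and exchanges the displacements before and after a pass. Hence

$$\langle JY\rangle=2\Big\langle\sum_p\chi_p\,[X(t)-X(s_p)]\Big\rangle.$$

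Passes up to time $n$ are $\mathcal G_n$-measurable, so we may replace $X(t)$ by $M_{\lceil s_p\rceil}$. Mass transport now pairs the two participants of each pass:

$$\langle JY\rangle=\frac2t\,E\sum_{p\in[0,t)^2}\big(M^{i}_{\lceil s_p\rceil}-M^{j}_{\lceil s_p\rceil}\big),\tag{11}$$

where $i$ overtakes $j$ at $p$. Each term is at most $2\Lambda t$ in modulus, and the number of terms has second moment $O(\Lambda^4t^4)$. The complement of $G$ therefore contributes $o(1)$.

On $G$, let $Q$ be the grid box containing $p$, and subtract $h(Q)$ from both martingales. It remains to bound the sum of $|M^i_{\lceil s_p\rceil}-h(Q)|$ over all pairs $(p,i)$ of a pass and one of its participants.

Let $Q_d$ be the dyadic $d$-box containing $p$. Assign $(p,i)$ to the smallest $Q_d$, with $R\le d\le t$, during whose time span $i$ has an exit. By (G2), a particle makes at most $C\Lambda^4$ passes per unit time. For $d>R$, a particle assigned to $Q_d$ is one of the exceptions of Lemma 3 for one of the four sub-boxes. So at most $Kd$ pairs are assigned to $Q_d$. This also holds for $d=R$, by (G2).

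Pairs that receive no box involve at most $K_0$ particles. Each such pair contributes at most $C\Lambda t$, so together they contribute at most $Kt^2$.

Let $\tilde Q_d$ be $Q_d$ widened by $\lceil\Lambda\rceil d$ on each side in space. Let $I^+$ be its closed time span, extended backward by $2\Lambda T$. Define

$$\Theta(Q_d)=\sum_{i\text{ visiting }Q_d}W^i(I^+)+\sum_{Q\subset\tilde Q_d}\Gamma(Q).$$

If $(p,i)$ is assigned to $Q_d$, the exit of $i$ lies in a grid box $Q'\subset\tilde Q_d$, and

$$|M^i_{\lceil s_p\rceil}-h(Q)|\le\sqrt{W^i(I^+)}+\sqrt{\Gamma(Q')}+|h(Q')-h(Q)|.$$

The effective resistance between any two vertices of an $n\times n$ grid is $O(\log 2n)$ [10]. Equivalently, the squared oscillation of a function on the grid is at most $C\log 2n$ times the sum of its squared edge differences. We chain $O(\Lambda)$ such squares and use Eq. (9). This gives $|h(Q')-h(Q)|^2\le C\Lambda^2\Theta(Q_d)$. Each assigned pair thus contributes at most $K\sqrt{\Theta(Q_d)}$.

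For each $d$, Lemma 4 and Eqs. (4) and (8) give

$$\sum_{Q_d\subset[0,t)^2}E\,\Theta(Q_d)\le K(t^2+tS).$$

There are $(t/d)^2$ boxes of side $d$, and $O(\Lambda)$ values of $d$. Applying the Cauchy–Schwarz inequality in Eq. (11), we obtain

$$\langle JY\rangle\le Kt+\frac Kt\sum_d d\cdot\frac td\,\sqrt{t^2+tS}\le K\big(t+\sqrt{tS}\big).$$

By Eq. (10), $S\le\langle JY\rangle+\Lambda^2\sqrt{tS}$. Hence $S\le K(t+\sqrt{tS})$, which implies $S\le Kt$. Theorem 1 is proved. ∎

***Nonzero range.*** Theorem 2 follows from the classical fourth-moment sum rule [14]. Rescale the temperature to one. Let $z$ be the activity and $\phi\ge0$ the periodized potential. The density satisfies $ze^{-z\int\phi}\le\varrho\le z$, and the pair density is at most $z^2$.

Fix a smooth nonzero $g_0$ supported in $[0,1]$ with zero integral. For $1\le r\le L$, put $g(x)=g_0(x/r)$ and $P=\sum_ip_ig(x_i)$. Integration by parts in the Gibbs measure gives

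$$E\dot P^2=3\varrho\int g'^2+E\sum_{i<j}\phi''(x_i-x_j)\,[g(x_i)-g(x_j)]^2\le C/r.$$

Given the positions, $P$ is Gaussian with variance $Z=\sum_ig(x_i)^2$. Since $EZ\ge cr$ and $EZ^2\le Cr^2$, Hölder's inequality gives $E|P|\ge c\sqrt r$. By stationarity,

$$E\Big|\int_0^tP\,ds\Big|\ge ct\sqrt r-Ct^2/\sqrt r.$$

On the other hand, $\int_0^tP\,ds=\sum_i\int_{x_i(0)}^{x_i(t)}g$. By translation invariance, its mean modulus is at most $\varrho\int|g|\le Cr$ times the mean absolute displacement. Taking $r$ to be a large constant multiple of $t$ proves Theorem 2. ∎

In summary, the zero-range equilibrium gas has a single kinetic regime at long times. It has $\alpha=1$, flight times with tail exponent $3$, and anomalous moments above the second. Ballistic motion at high energy is a long transient: each collision changes the velocity by less than $\Delta$, so $\langle|V(t)-V(0)|\rangle\le\Delta^3t$, and the velocity persists for $t\ll(\epsilon/A)^{3/2}$.

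Our results concern equilibrium and do not cover the lattice initial states simulated in Ref. [6]. At $\sigma>0$ we have proved only $\alpha\ge1$. At $\sigma=0$ the subpolynomial factor in Eq. (2) leaves open whether the diffusion coefficient is finite and whether the displacement is asymptotically Gaussian.

---

[1] D. W. Jepsen, J. Math. Phys. **6**, 405 (1965); T. E. Harris, J. Appl. Probab. **2**, 323 (1965); F. Spitzer, J. Math. Mech. **18**, 973 (1969).

[2] Ya. G. Sinai and M. R. Soloveichik, Commun. Math. Phys. **104**, 423 (1986); D. Szász and B. Tóth, *ibid.* **104**, 445 (1986).

[3] C. Kipnis, J. L. Lebowitz, E. Presutti and H. Spohn, J. Stat. Phys. **30**, 107 (1983). This is the closest rigorous result known to us. It proves a Brownian limit for velocities $\pm1$ with independent random passage.

[4] V. Balakrishnan, I. Bena and C. Van den Broeck, Phys. Rev. E **65**, 031102 (2002).

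[5] T. Bodineau and P. Le Bris, arXiv:2602.16440.

[6] S. Denisov, A. Filippov, J. Klafter and M. Urbakh, *From deterministic dynamics to kinetic phenomena*, arXiv preprint (August 2003).

[7] A.-S. Sznitman and M. Zerner, Ann. Probab. **27**, 1851 (1999).

[8] C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. **104**, 1 (1986); G. Kozma and B. Tóth, Ann. Probab. **45**, 4307 (2017).

[9] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2018).

[10] R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge University Press, 2016).

[11] F. Bouchet and T. Dauxois, Phys. Rev. E **72**, 045103(R) (2005).

[12] P. Castiglione, A. Mazzino, P. Muratore-Ginanneschi and A. Vulpiani, Physica D **134**, 75 (1999).

[13] S. Zuyev, Adv. Appl. Probab. **31**, 355 (1999).

[14] P.-G. de Gennes, Physica **25**, 825 (1959).
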